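\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\renewcommand{\theequation}{E\thesubsection.\arabic{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\id}{\operatorname{id}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kx}{k^{\times}}
\newcommand{\eps}{\epsilon}
\newcommand{\gfrak}{{\mathfrak g}}

\begin{document}

\title[Hopf domains of GK-dimension two]
{A short proof of the Goodearl-Zhang classification of Hopf algebra
domains of Gelfand-Kirillov dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
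We give a short proof of the theorem of Goodearl and Zhang that lists
the Hopf algebra domains $H$ of Gelfand-Kirillov dimension two with
$\Ext^1_H(k,k)\neq 0$, where $k$ is algebraically closed of
characteristic zero. The proof treats affine and non-affine algebras
together, and it uses no earlier classification in dimension two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec0}

In this paper $k$ is an algebraically closed field of characteristic
zero, and a \emph{Hopf domain} is a Hopf $k$-algebra without zero
divisors. Goodearl and Zhang determined the Hopf domains $H$ of
Gelfand-Kirillov dimension (GK-dimension) two such that
\begin{equation}
\tag{$\natural$}
\Ext^1_H(k,k)\neq 0,
\end{equation}
where $H$ acts on $k$ through the counit. They did so first for
\emph{affine} (that is, finitely generated) algebras \cite{GZ1}, and
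then in general \cite{GZ2}. Examples of Wang, Zhang and Zhuang
\cite{WZZ1} show that $(\natural)$ cannot be omitted; see \cite{BZ}
for a survey. Our aim is a short proof of the general result,
\cite[Theorem 0.1]{GZ2}.

\begin{theorem}[Goodearl-Zhang]
\label{thm0.1}
Every Hopf domain $H$ of GK-dimension two that satisfies $(\natural)$
is isomorphic to one of the following Hopf algebras.
\begin{enumerate}
\item[(1)]
$k\Gamma$, for a group $\Gamma$ with
$\ZZ^2\subseteq\Gamma\subseteq\QQ^2$.
\item[(2)]
$k[L\rtimes R]$, for groups $\ZZ\subseteq L\subseteq\QQ$ and
$\ZZ\subseteq R\subseteq\ZZ_{(2)}$.
\item[(3)]
$U(\gfrak)$, for a Lie algebra $\gfrak$ of dimension two.
\item[(4)]
$A_G(e,\chi)$, for a group $0\neq G\subseteq\QQ$
{\rm[Example \ref{exA}]}.
\item[(5)]
$C_G(e,\tau)$, for a group $0\neq G\subseteq\QQ$
{\rm[Example \ref{exC}]}.
\item[(6)]
$B_G(\{p_i\},\chi)$, for a group $0\neq G\subseteq\QQ$
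{\rm[Example \ref{exB}]}.
\end{enumerate}
\end{theorem}

In (2), the group $\ZZ_{(2)}$ consists of the fractions $j/n$ with
$n$ odd, and $j/n\in R$ acts on $L$ as multiplication by $(-1)^j$.
The proof also gives the following at no extra cost.

\begin{corollary}
\label{cor0.2}
The conclusion of Theorem {\rm\ref{thm0.1}} holds for every Hopf
domain $H$ that satisfies $(\natural)$ and $2\le\GKdim H<3$.
\end{corollary}

The only earlier proof of Theorem \ref{thm0.1} that we know is the one
in \cite{GZ2}. It shows that $H$ is a directed union of affine Hopf
subalgebras, identifies these by the classification in \cite{GZ1}, and
concludes that $H$ is pointed. It then combines results on pointed
Hopf algebras from \cite{WZZ1, WZZ2, WZZ3} with a study of the
inclusions among the affine algebras in order to find the union.

We use none of these steps. A nonzero class in $\Ext^1_H(k,k)$ gives
two commuting, locally finite derivations of $H$. Either both are
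locally nilpotent, or their eigenvalues give a grading of $H$ by
$\QQ\times\QQ$, whose support may or may not lie on the diagonal. In
each of these three cases we write down a basis of $H$ and its
structure maps. Type B, which takes the most work in \cite{GZ2}, comes
from one observation: two skew primitive elements of degrees $m$ and
$n$ have proportional powers in degree $\operatorname{lcm}(m,n)$, and
comparing the coproducts of these powers determines the parameters.
Apart from textbook facts, the proof of the theorem quotes three
classical results, all about dimension one. They are stated in
Subsection \ref{sec2.1}.

Several ingredients come from the earlier papers, and we reprove all
that we need. The left and right gradings, the pair of derivations,
and the division into three cases are due to Goodearl and Zhang
\cite{GZ1}, who obtain them from a commutative Hopf quotient of $H$.
They reappear in the proof of \cite[Theorem 4.4]{GZ2}, where they serve
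to establish local affineness. From that proof we take the estimate in
Lemma \ref{lem2.1}, Step 1 of Proposition \ref{pro3.1}, the
construction of grouplikes in Proposition \ref{pro3.3}, and the fact
that the components in Proposition \ref{pro3.4} have dimension at most
one. The criterion for the vanishing of $q$-binomial coefficients is
used for the affine case in \cite[Section 7]{GZ1}. Correcting an
element by a coboundary to make it skew primitive is a standard
device; see \cite{SV} and \cite[Lemma 2.3]{WZZ3}. What is added here is
the construction of the grading from a single tangent vector, with no
Hopf quotient, and the arguments that finish each case directly,
without passing to affine Hopf subalgebras of dimension two.

\subsection{Notation}
\label{sec0.1}
We write $\Delta(h)=\sum h_1\otimes h_2$, $\eps$ and $S$ for the
coproduct, counit and antipode. An element $z$ is \emph{skew primitive
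of weight $g$} if $g$ is grouplike and
$\Delta(z)=z\otimes1+g\otimes z$. Inside a Hopf algebra, a subgroup $G$
of $\QQ$ is written multiplicatively, as $\{x^a\mid a\in G\}$ when
exponents are needed. We refer to \cite{Mo} for Hopf algebras and to
\cite{KL} for GK-dimension. Results in \cite{GZ1, GZ2, WZZ3} are
numbered as in the arXiv versions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructions of types A, B and C}
\label{sec1}

We recall the definitions of the last three families in Theorem
\ref{thm0.1} from \cite[Sections 1, 2]{GZ2}; types A and C go back to
\cite[Examples 5.4, 5.5]{WZZ3}. In each of them $G$ is a nonzero
subgroup of $\QQ$, and its elements are grouplike.

\begin{example}
\label{exA}
Let $e\in G$ and let $\chi:G\to\kx$ be a character. Then $A_G(e,\chi)$
is the Ore extension of $kG$ with basis $\{gz^n\mid g\in G,\ n\ge0\}$
in which
$$zg=\chi(g)gz\quad(g\in G),\qquad \Delta(z)=z\otimes1+e\otimes z.$$
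\end{example}

\begin{example}
\label{exC}
Let $e\in G$ and let $\tau:G\to(k,+)$ be a homomorphism. Then
$C_G(e,\tau)$ is the Ore extension of $kG$ with basis
$\{gz^n\mid g\in G,\ n\ge0\}$ in which
$$zg=gz+\tau(g)g(e-1)\quad(g\in G),\qquad
\Delta(z)=z\otimes1+e\otimes z.$$
\end{example}

\begin{example}
\label{exB}
Let $\{p_i\}$ be a set of at least two pairwise coprime integers
$p_i\ge2$, with every $1/p_i$ in $G$. Let $M$ be the additive monoid
generated by the $1/p_i$, and $GM$ the subgroup of $\QQ$ generated by
the products $am$ with $a\in G$, $m\in M$. Let $\chi:GM\to\kx$ be a
character such that $\chi(1/p_i^2)$ has order $p_i$ for each $i$. Then
$B_G(\{p_i\},\chi)$ has basis $\{y^mx^a\mid m\in M,\ a\in G\}$, and
\begin{gather*}
y^my^n=y^{m+n},\qquad x^ax^b=x^{a+b},\qquad x^ay^m=\chi(am)y^mx^a,\\
\Delta(y^{1/p_i})=y^{1/p_i}\otimes1+x^{1/p_i}\otimes y^{1/p_i}.
\end{gather*}
\end{example}

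To identify a Hopf algebra with one of these, it is enough to find a
basis of the stated form for which the stated formulas hold. Indeed,
this gives an algebra isomorphism that respects $\Delta$ on generators,
and the coproduct determines the counit and the antipode.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial analysis}
\label{sec2}

\subsection{Domains of small growth}
\label{sec2.1}

\begin{lemma}
\label{lem2.1}
Let $D$ be a domain. Let $D_0\neq D$ be either the degree zero
component of a $\QQ$-grading of $D$, or the kernel of a locally
nilpotent derivation $\partial$ of $D$. Then
$\GKdim D\ge\GKdim D_0+1$.
\end{lemma}

\begin{proof}
There is a nonzero $u\in D$ such that the sum $\sum_{i\ge0}D_0u^i$ is
direct. In the first case, take $u$ homogeneous of nonzero degree. In
the second, take $u$ with $\partial(u)\neq0=\partial^2(u)$, and note
that $\partial^n(\sum_{i\le n}d_iu^i)=n!\,d_n\partial(u)^n$ for
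$d_i\in D_0$. If $V\subseteq D_0$ is a finite dimensional subspace
containing $1$, then $(V+ku)^{2n}$ contains
$\bigoplus_{i=0}^nV^nu^i$, which has dimension $(n+1)\dim V^n$. The
assertion follows.
\end{proof}

The three classical results that we quote are used only in the next
lemma.
\begin{enumerate}
\item[(a)]
(Small-Warfield \cite{SW}) A prime affine algebra of GK-dimension one
is a finitely generated module over its center.
\item[(b)]
(Tsen \cite[Section 6.2]{GS}) A finite dimensional division algebra
over a field of transcendence degree one over $k$ is commutative.
\item[(c)]
(\cite[Theorem III.10.9]{Bo}) A connected affine algebraic group of
dimension one over $k$ is isomorphic to $(k,+)$ or to $\kx$.
\end{enumerate}
The lemma is well known; compare
\cite[Proposition 2.1, Lemma 4.5]{GZ1}.

\begin{lemma}
\label{lem2.2}
Let $A$ be a domain with $\GKdim A\le1$.
\begin{enumerate}
\item[(1)]
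$A$ is commutative. If $\GKdim A<1$, then $A=k$.
\item[(2)]
If $A$ is a Hopf algebra, then either $A=k[y]$ with $y$ primitive, or
$A=kL$ with $L$ isomorphic to a possibly trivial subgroup of $\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every element of $A\setminus k$ is transcendental over $k$, so
$A\neq k$ implies $\GKdim A=1$. For commutativity we may then assume
that $A$ is affine of GK-dimension one. By (a), inverting the nonzero
central elements gives a division algebra to which (b) applies.

(2) Since $A$ is commutative, $S^2=\id$ \cite[Corollary 1.5.12]{Mo}.
Hence $A$ is the directed union of the affine Hopf subalgebras
generated by $C+S(C)$, where $C$ runs over the finite dimensional
subcoalgebras. By (c), each of these is $k$, or $k[y]$ with $y$
primitive, or $k[x^{\pm1}]$ with $x$ grouplike. The space of primitive
elements is $ky$ in $k[y]$ and zero in $k[x^{\pm1}]$. So if $k[y]$
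occurs, no larger one does, and $A=k[y]$. Otherwise $A$ is the group
algebra of a torsionfree locally cyclic group.
\end{proof}

\subsection{Two derivations}
\label{sec2.2}
From now on $H$ is a Hopf domain of GK-dimension two satisfying
$(\natural)$. A nonsplit extension of $k$ by $k$ is a representation
$\left(\begin{smallmatrix}\eps&\delta\\0&\eps\end{smallmatrix}\right)$
of $H$, in which $\delta:H\to k$ is a nonzero linear map with
$$\delta(hh')=\delta(h)\eps(h')+\eps(h)\delta(h').$$
Fix such a $\delta$ and define
$$\delta_l=(\delta\otimes\id)\Delta,\qquad
\delta_r=(\id\otimes\,\delta)\Delta.$$
These are derivations of $H$. They preserve every subcoalgebra, so they
are locally finite \cite[Theorem 5.1.1]{Mo}. By coassociativity they
commute, and
\begin{equation}
\label{E1}
\Delta\delta_l=(\delta_l\otimes\id)\Delta,\quad
\Delta\delta_r=(\id\otimes\,\delta_r)\Delta,\quad
(\delta_r\otimes\id)\Delta=(\id\otimes\,\delta_l)\Delta.
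\end{equation}
Applying $\delta$ to $\sum S(h_1)h_2=\eps(h)1$ gives
$\delta S=-\delta$. From this and the counit axiom,
\begin{equation}
\label{E2}
\delta_lS=-S\delta_r,\qquad \delta_rS=-S\delta_l,\qquad
\eps\delta_l=\delta=\eps\delta_r.
\end{equation}
In particular, $\delta_l$ and $\delta_r$ are nonzero.

\begin{lemma}
\label{lem2.3}
Suppose that $\delta_l$ and $\delta_r$ are not both locally nilpotent.
Then there are a nonzero subgroup $G$ of $\QQ$ and an algebra grading
$H=\bigoplus_{a,b\in G}H_{a,b}$ such that the following hold for all
$a,b\in G$.
\begin{enumerate}
\item[(1)]
$\Delta(H_{a,b})\subseteq\sum_cH_{a,c}\otimes H_{c,b}$ and
$S(H_{a,b})\subseteq H_{-b,-a}$.
\item[(2)]
$\eps(H_{a,b})\neq0$ if and only if $a=b$.
\item[(3)]
Every subcoalgebra of $H$ is a graded subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\in k$, let $E_{a,b}$ be the set of elements killed by a power
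of $\delta_l-a$ and by a power of $\delta_r-b$. As $\delta_l$ and
$\delta_r$ are commuting locally finite derivations,
$H=\bigoplus E_{a,b}$ is an algebra grading, and it satisfies (3). If
$h\in E_{a,b}$, then by \eqref{E1} the element $\Delta(h)$ is killed by
powers of $(\delta_l-a)\otimes\id$ and $\id\otimes\,(\delta_r-b)$, and
by $\delta_r\otimes\id-\id\otimes\,\delta_l$. So it lies in
$\sum_cE_{a,c}\otimes E_{c,b}$. By \eqref{E2},
$S(E_{a,b})\subseteq E_{-b,-a}$. If $a\neq b$, then
$\delta_l-\delta_r$ is bijective on $E_{a,b}$, and so
$\eps(E_{a,b})=0$ because $\eps(\delta_l-\delta_r)=0$.

Choose a $\QQ$-linear map $\theta:k\to\QQ$ that is nonzero on some
eigenvalue of $\delta_l$ or $\delta_r$. For $a,b\in\QQ$, let $H_{a,b}$
be the sum of the $E_{a',b'}$ with $\theta(a')=a$ and $\theta(b')=b$.
This coarser grading inherits the properties just proved, and
$H\neq H_{0,0}$. Put $G=\{a\in\QQ\mid\eps(H_{a,a})\neq0\}$. This is a
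group, since $\eps$ is an algebra map and $\eps S=\eps$. If
$0\neq h\in H_{a,b}$, then the equations
$h=\sum\eps(h_1)h_2=\sum h_1\eps(h_2)$ show that $a,b\in G$. Thus the
grading is supported on $G\times G$, and $G\neq0$.
\end{proof}

We may multiply all degrees by a nonzero rational number without
affecting (1)--(3). We call this \emph{rescaling}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification results}
\label{sec3}

\subsection{The locally nilpotent case}
\label{sec3.1}

\begin{proposition}
\label{pro3.1}
If $\delta_l$ and $\delta_r$ are locally nilpotent, then $H$ is as in
part {\rm(3)} or {\rm(5)} of Theorem {\rm\ref{thm0.1}}.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The kernels of $\delta_l$ and $\delta_r$ are one
and the same Hopf subalgebra.}
Put $A=\ker\delta_l$. It is stable under $\delta_r$, and
$\GKdim A\le1$ by Lemma \ref{lem2.1}. Suppose that $\delta_r(A)\neq0$.
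Then $A\cap\ker\delta_r=k$ by Lemmas \ref{lem2.1} and \ref{lem2.2}(1),
so local nilpotence gives $u\in A$ with $\delta_r(u)=1$. This is
impossible, because $\eps\delta_r(u)=\eps\delta_l(u)=0$. Thus
$A\subseteq\ker\delta_r$, and equality holds by symmetry. Now
\eqref{E1} and \eqref{E2} give $\Delta(A)\subseteq A\otimes A$ and
$S(A)\subseteq A$. By Lemma \ref{lem2.2}(2), $A=k[y]$ or $A=kL$.

\smallskip
{\bf Step 2.} \emph{There is $z\in H$ with $\delta_l(z)=1$, and
$H=\bigoplus_{n\ge0}Az^n$ for every such $z$.}
The space $J=A\cap\delta_l(H)$ is a nonzero ideal of $A$, and
$\Delta(J)\subseteq J\otimes A$ by \eqref{E1}. For $f\in J$ we have
$$f=\sum\eps(f_1)f_2\qquad\text{and}\qquad
\eps(f)1=\sum f_1S(f_2)\in J.$$
The first equation shows that $\eps(J)\neq0$, and then the second
shows that $1\in J$. So $z$ exists. The sum $\sum Az^n$ is direct by
the proof of Lemma \ref{lem2.1}. If $\delta_l^{n+1}(h)=0$, then
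$\delta_l^n$ kills $h-\frac1{n!}\delta_l^n(h)z^n$. By induction on $n$,
the sum is all of $H$.

\smallskip
{\bf Step 3.} \emph{We can choose $z$ skew primitive, with weight in
$A$.}
Subtracting a scalar, assume that $\eps(z)=0$. Put $e=\delta_r(z)\in A$
and
$$w=\Delta(z)-z\otimes1-e\otimes z.$$
By \eqref{E1}, $(\delta_l\otimes\id)(w)=0$, so $w\in A\otimes H$. Hence
$(\id\otimes\,\delta_l)\Delta(z)=(\delta_r\otimes\id)\Delta(z)
=e\otimes1$, which says that $(\id\otimes\,\delta_l)(w)=0$. Thus
$w\in A\otimes A$. It follows that
$\Delta(e)=(\id\otimes\,\delta_r)\Delta(z)=e\otimes e$. Also
$\eps(e)=\eps\delta_l(z)=1$, so $e$ is grouplike. Coassociativity at
$z$ now reads
\begin{equation}
\label{E3}
w\otimes1+(\Delta\otimes\id)(w)=e\otimes w+(\id\otimes\,\Delta)(w).
\end{equation}
It suffices to find $v\in A$ such that
\begin{equation}
\label{E4}
w+\Delta(v)=v\otimes1+e\otimes v,
\end{equation}
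since we can then replace $z$ by $z+v$.

If $A=kL$, let $\phi:A\to k$ take the coefficient of the identity
element. Applying $\id\otimes\id\otimes\,\phi$ to \eqref{E3} gives
\eqref{E4} with $v=(\id\otimes\,\phi)(w)$.

If $A=k[y]$, then $e=1$ and $w$ is a polynomial in two variables. We
have $w(r,0)=0$ by the counit axiom, and \eqref{E3} says that
$$w(r,s)+w(r+s,t)=w(s,t)+w(r,s+t).$$
Let $w_2$ be the derivative of $w$ in its second variable, and define
$v$ by $v'(s)=-w_2(s,0)$ and $v(0)=0$. Differentiating the last display
in $t$ at $t=0$ shows that $w(r,s)+v(r+s)-v(s)$ is independent of $s$.
Its value at $s=0$ is $v(r)$, and this is \eqref{E4}.

\smallskip
{\bf Step 4.} \emph{Identification of $H$.}
Since $\delta_l(z)=1$, we have $zf-fz\in A$ for all $f\in A$. If
$A=k[y]$, then $y$ and $z$ are primitive, so $zy-yz$ is a primitive
element of $A$ and lies in $ky$. Thus $\gfrak=ky+kz$ is a Lie algebra.
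By Step 2 the $y^iz^j$ form a basis of $H$, and so $H\cong U(\gfrak)$.

Let $A=kL$. The group $L$ is nontrivial, as otherwise $H=k[z]$ would
have GK-dimension one. For $g\in L$, the element $f=g^{-1}zg-z$ lies in
$A$ and satisfies $\Delta(f)=f\otimes1+e\otimes f$. Applying
$\id\otimes\,\phi$ gives $f=\phi(f)(1-e)$. Thus
$$g^{-1}zg=z+\tau(g)(e-1)$$
for some $\tau(g)\in k$, where we take $\tau=0$ if $e=1$. Conjugating
twice shows that $\tau$ is a homomorphism. By Step 2,
$H\cong C_L(e,\tau)$.
\end{proof}

\subsection{The diagonal case}
\label{sec3.2}
We first dispose of the groups that occur.

\begin{lemma}
\label{lem3.2}
Let $1\to L\to\Gamma\to G\to1$ be an exact sequence of groups, with $L$
and $G$ isomorphic to nonzero subgroups of $\QQ$. If
$\GKdim k\Gamma<\infty$, then $k\Gamma$ is as in part {\rm(1)} or
{\rm(2)} of Theorem {\rm\ref{thm0.1}}.
\end{lemma}

\begin{proof}
There is a homomorphism $\sigma:\Gamma\to\QQ^\times$, trivial on $L$,
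such that $\gamma u\gamma^{-1}=u^{\sigma(\gamma)}$ for
$\gamma\in\Gamma$ and $u\in L$. If $\sigma$ takes a value other than
$\pm1$, choose $\gamma$ such that $r=\sigma(\gamma)$ has $|r|\ge2$. For
$1\neq u\in L$, the $2^n$ products
$$u^{i_0}\gamma\,u^{i_1}\gamma\cdots u^{i_{n-1}}\gamma
=u^{i_0+i_1r+\cdots+i_{n-1}r^{n-1}}\gamma^n\qquad(i_j\in\{0,1\})$$
are distinct, contradicting $\GKdim k\Gamma<\infty$. So
$\sigma(\Gamma)\subseteq\{\pm1\}$.

If $\sigma$ is trivial, then $L$ is central. As $\Gamma/L$ is locally
cyclic, $\Gamma$ is abelian. It is torsionfree of rank two, so we are
in case (1).

Otherwise, fix $\gamma$ with $\sigma(\gamma)=-1$, and let $R$ be its
centralizer. Then $R\cap L=1$. Given $h\in\Gamma$, there is
$\eta\in\Gamma$ such that $h\in L\eta^j$ and $\gamma=u\eta^n$ for some
$j,n\in\ZZ$ and $u\in L$, again because $\Gamma/L$ is locally cyclic.
Necessarily $n$ is odd and $\sigma(\eta)=-1$. So $(u\eta)^2=\eta^2$,
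and hence $(u\eta)^n=u\eta^n=\gamma$. Therefore $u\eta\in R$ and
$h\in LR$, which proves that $\Gamma=L\rtimes R$ with $R\cong G$. Embed
$G$ in $\QQ$ so that the image of $\gamma$ is $1$. Then the image of
$h$ is $j/n\in\ZZ_{(2)}$, and $\sigma(h)=(-1)^j$. Embedding $L$ in
$\QQ$ so that it contains $1$, we are in case (2).
\end{proof}

\begin{proposition}
\label{pro3.3}
Let $H$ be graded as in Lemma {\rm\ref{lem2.3}}, with $H_{a,b}=0$
whenever $a\neq b$. Then $H$ is as in part {\rm(1)}, {\rm(2)} or
{\rm(4)} of Theorem {\rm\ref{thm0.1}}.
\end{proposition}

\begin{proof}
Write $H_a=H_{a,a}$ and $A=H_0$. Each $H_a$ is a nonzero subcoalgebra,
and $A$ is a Hopf subalgebra. By Lemmas \ref{lem2.1} and
\ref{lem2.2}(2), $A=k[y]$ or $A=kL$. In both cases $A$ is a directed
union of principal ideal domains, so its finitely generated ideals are
principal. Moreover $A\otimes A$ is a polynomial ring or the group
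algebra of a torsionfree abelian group, so its units have the form
$\lambda g\otimes g'$ with $\lambda\in\kx$ and $g,g'$ grouplike.

We claim that $H_a=uA$ for some grouplike $u$. Choose $h\in H_a$ with
$\eps(h)=1$. Then $1=\sum h_1S(h_2)\in H_aH_{-a}$. Each $f\in H_a$
equals $\sum h_1(S(h_2)f)$, so $H_a$ is a finitely generated right
$A$-module. Left multiplication by a nonzero element of $H_{-a}$
identifies it with an ideal of $A$. Hence $H_a=uA$ for some $u$. As
$1\in uH_{-a}$ and $H$ is a domain, $u$ is a unit with inverse in
$H_{-a}$, and we may assume that $\eps(u)=1$. Now
$w=(u^{-1}\otimes u^{-1})\Delta(u)$ and its inverse lie in
$A\otimes A$, and $(\eps\otimes\id)(w)=1=(\id\otimes\,\eps)(w)$. The
description of the units forces $w=1\otimes1$, proving the claim.

Let $\Gamma$ be the group of homogeneous grouplikes of $H$. By the
claim, the degree map $\Gamma\to G$ is surjective, and its kernel is
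the group of grouplikes of $A$. If $A=k[y]$, then $\Gamma\cong G$ and
the $gy^n$, for $g\in\Gamma$ and $n\ge0$, form a basis of $H$. Each
$g^{-1}yg$ is a primitive element of $A$, so $g^{-1}yg=\chi(g)y$ for a
character $\chi$. Thus $H\cong A_G(e,\chi)$, with $e$ the identity
element. If $A=kL$, then $H=k\Gamma$. Here $L$ is nontrivial because
$\GKdim kG=1$, and Lemma \ref{lem3.2} applies.
\end{proof}

\subsection{The off-diagonal case}
\label{sec3.3}

\begin{proposition}
\label{pro3.4}
Let $H$ be graded as in Lemma {\rm\ref{lem2.3}}, with $H_{a,b}\neq0$
for some $a\neq b$. Then $H$ is as in part {\rm(4)} or {\rm(6)} of
Theorem {\rm\ref{thm0.1}}.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{A monomial basis.}
Let $M$ be the monoid $\{m\in G\mid H_{m,0}\neq0\}$, and put
$Y=\bigoplus_{m\in M}H_{m,0}$. Multiplication by a nonzero element of
$H_{-b,-b}$ embeds $H_{a,b}$ in $H_{a-b,0}$, so $M\neq0$. Lemma
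\ref{lem2.1}, applied to the grading by the second index, gives
$\GKdim Y\le1$. So $Y$ is a commutative domain of transcendence degree
at most one.

Let $0\neq m\in M$. Any $u,v\in H_{m,0}$ satisfy a nonzero polynomial
relation. Since $u^iv^j\in H_{(i+j)m,0}$, they satisfy a homogeneous
one, and this factors into linear forms. So $u$ and $v$ are linearly
dependent, and $\dim H_{m,0}=1$. As $H_{0,0}$ embeds in $H_{m,0}$ by
multiplication, $H_{0,0}=k$. Thus $\dim H_{a,b}\le1$ for all $a,b$.

Let $x^a$ be the element of $H_{a,a}$ with $\eps(x^a)=1$. Then $x^0=1$
and $x^ax^b=x^{a+b}$. For $m\in M$ choose $0\neq y_m\in H_{m,0}$, with
$y_0=1$. The monomials $y_mx^a\in H_{m+a,a}$, for $m\in M$ and
$a\in G$, form a basis of $H$. Furthermore
$$y_my_n\in\kx y_{m+n},\qquad x^ay_m=\beta(a,m)y_mx^a,$$
where $\beta:G\times M\to\kx$ is a homomorphism in each variable.

If $M$ contained numbers $m,n$ of opposite signs, then some
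$y_m^iy_n^j$ with $i,j>0$ would be a nonzero scalar, although
$\eps(y_m)=0$. After rescaling, therefore, $M\subseteq\QQ_{\ge0}$, so
that $H_{a,b}=0$ for $a<b$. Now Lemma \ref{lem2.3}(1) and the counit
axiom show that each $x^a$ is grouplike, and that for $0\neq m\in M$
\begin{equation}
\label{E5}
\Delta(y_m)=y_m\otimes1+x^m\otimes y_m
+\sum_{0<c<m}\lambda_{m,c}\,y_{m-c}x^c\otimes y_c.
\end{equation}
Here $\lambda_{m,c}\in k$, and the sum is over finitely many $c$ with
$c,m-c\in M$. Let $P$ be the set of nonzero $m\in M$ for which all
$\lambda_{m,c}$ vanish. For $m\in P$, the element $y_m$ is skew
primitive of weight $x^m$.

\smallskip
{\bf Step 2.} \emph{$P$ generates $M$.}
Given $m\in M$, choose a finite dimensional subcoalgebra $C$ containing
$y_m$. By Lemma \ref{lem2.3}(3), $C$ is spanned by finitely many
monomials $y_nx^a$. Let $T$ be the set of those $n$ that occur. Suppose
that $y_nx^a\in C$ with $n\notin P\cup\{0\}$. By \eqref{E5},
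$\Delta(y_nx^a)$ involves a term $y_{n-c}x^{c+a}\otimes y_cx^a$ with
$0<c<n$. So $n$ is the sum of the smaller elements $n-c$ and $c$ of
$T$. By induction along the finite ordered set $T$, each of its
elements, including $m$, is in the monoid generated by $P$.

\smallskip
{\bf Step 3.} \emph{Least common multiples.}
For $m\in P$, let $q_m=\beta(m,m)$ and let $p_m\le\infty$ be the order
of $q_m$. For $m,n\in P$, let $\operatorname{lcm}(m,n)$ be the positive
generator of $\ZZ m\cap\ZZ n$. We claim that
\begin{equation}
\label{E6}
\text{if $\operatorname{lcm}(m,n)=pm$ with $p\ge2$, then $p_m=p$.}
\end{equation}
Write $pm=rn$. Then $y_m^p$ and $y_n^r$ are proportional. By the
$q$-binomial theorem,
$$\Delta(y_m^p)=\sum_{i=0}^p\binom{p}{i}_{q_m}
y_m^{p-i}x^{im}\otimes y_m^i,$$
and the $i$th term lies in $H\otimes H_{im,0}$. In the same way
$\Delta(y_n^r)\in\sum_jH\otimes H_{jn,0}$. Since $im\notin\ZZ n$ for
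$0<i<p$, we get $\binom{p}{i}_{q_m}=0$ for all these $i$. The case
$i=1$ says that $1+q_m+\cdots+q_m^{p-1}=0$, so $d=p_m$ divides $p$.
Then $y_m^d$ is skew primitive and commutes with its weight $x^{dm}$.
Expanding $\Delta(y_m^d)^{p/d}$ by the ordinary binomial theorem gives
$\binom{p}{d}_{q_m}=p/d\neq0$. Hence $d=p$, proving \eqref{E6}.

Let $P_0$ consist of those elements of $P$ that do not have the form
$pm$ with $m\in P$ and $p\ge2$ an integer. If $n=pm$ is an element of
$P$ of this form, then \eqref{E6} gives
$$q_m\neq1\qquad\text{and}\qquad q_n=q_m^{p^2}=1.$$
Thus $q_n=1$ for every $n\in P\setminus P_0$, and so the element $m$
here belongs to $P_0$. By Step 2, $P_0$ generates $M$.

\smallskip
{\bf Step 4.} \emph{Identification of $H$.}
If $P_0=\{m\}$, then the $x^ay_m^i$ form a basis of $H$, and
$H\cong A_G(x^m,\chi)$ with $\chi(x^a)=\beta(a,m)^{-1}$.

Assume that $|P_0|\ge2$. For distinct $m,n\in P_0$, the number
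$\operatorname{lcm}(m,n)$ is neither $m$ nor $n$. By \eqref{E6},
$$p_mm=\operatorname{lcm}(m,n)=p_nn,$$
so $p_m$ and $p_n$ are coprime integers $\ge2$. In particular, $p_mm$
is the same for all $m\in P_0$, and by rescaling we may take it to be
$1$. Changing notation, $P_0=\{1/p_i\}\subseteq G$, where the
$p_i\ge2$ are pairwise coprime and $\beta(1/p_i,1/p_i)$ has order
$p_i$.

The map $\beta$ extends to a character of $G\otimes_\ZZ\ZZ M$, where
$\ZZ M$ is the group generated by $M$. Torsionfree abelian groups are
flat, so multiplication identifies this tensor product with
$GM\subseteq\QQ$. Hence $\beta(a,m)=\chi(am)$ for a character $\chi$ of
$GM$, and $\chi(1/p_i^2)$ has order $p_i$.

It remains to normalize the $y_m$. Note that $1\in M$. Comparing
highest and lowest degrees shows that $y_1-1$ is not a unit of $Y$, so
it lies in a maximal ideal $\mathfrak n$ of $Y$. Each $y_m$ has a
positive power that is a nonzero scalar multiple of a power of $y_1$.
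So the image of $y_m$ in the field $Y/\mathfrak n$ lies in $\kx$.
Multiplying by scalars, we can arrange that
$y_m\equiv1\pmod{\mathfrak n}$ for all $m$, and then
$y_my_n=y_{m+n}$. All the formulas of Example \ref{exB} now hold with
$y^m=y_m$, and therefore $H\cong B_G(\{p_i\},\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm0.1}}]
If $\delta_l$ and $\delta_r$ are both locally nilpotent, apply
Proposition \ref{pro3.1}. If not, $H$ is graded as in Lemma
\ref{lem2.3}, and one of Propositions \ref{pro3.3} and \ref{pro3.4}
applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{GK-dimension less than three}
\label{sec4}

Bergman's gap theorem \cite[Theorem 2.5]{KL} says that no algebra has
GK-dimension strictly between one and two.

\begin{proof}[Proof of Corollary {\rm\ref{cor0.2}}]
The hypothesis $\GKdim H=2$ was used in three ways. It excluded the
algebras $k[z]$ and $kG$ of GK-dimension one, and it gave the
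finiteness needed in Lemma \ref{lem3.2}. Both uses remain valid if
$2\le\GKdim H<3$. Finally, through Lemma \ref{lem2.1}, it showed that
the subalgebras $\ker\delta_l$, $\ker\delta_r$, $H_0$ and $Y$ have
GK-dimension at most one. If $\GKdim H<3$, that lemma shows that they
have GK-dimension less than two, and Bergman's theorem restores the
bound.
\end{proof}

For affine pointed Hopf domains that satisfy no polynomial identity,
the same range of GK-dimensions is treated, without $(\natural)$, in
\cite[Theorem 0.1]{WZZ3}.

\end{document}
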